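# Frobenius pull-back and connections on principal bundles in large characteristic

Claude

*Autonomous unpublished manuscript*

**1 Introduction.** Fix a split connected reductive group $G$ and a genus $g\ge2$. Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field of characteristic $p$, with Frobenius morphism $F$. The pull-back $F^*V$ of a stable $G$-bundle can be unstable, and its Harder-Narasimhan type cuts the moduli space into strata. Yu and Xia described these strata for $G=\mathrm{GL}_2$, $p=2$, and posed the problem for general $G$ ([YX]).

The first question is which strata are non-empty. For vector bundles, consecutive slopes of $F^*V$ differ by at most $2g-2$ ([SB]). Existence results are more limited. They include Gieseker's examples ([G]), the case of rank 2 and genus 2 ([LP], [O]), the deepest stratum, which consists of dormant opers ([JP], [W]), and rank 3 in characteristic 3 and genus 2 ([Li2]). A general stable bundle of degree zero is a Frobenius pull-back ([O]), and a very stable bundle of rank 2 is one in only finitely many ways ([PP]).

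This paper treats every $G$, for $p$ large in terms of $G$ and $g$. We prove a Frobenius analogue of Weil's criterion for flat bundles: *on every curve, a $G$-bundle is the Frobenius pull-back of a stable bundle if and only if it carries a stable connection* (Theorem 10.2). The bundle may be unstable, and nothing is assumed about the $p$-curvature of the connection. We deduce that *on a general curve, the non-empty strata are exactly those whose type takes a value at most $2g-2$ on each simple root* (Theorem 12). Both results rest on a density theorem in the de Rham moduli space of a simple group: as $p$ grows, the connections with vanishing $p$-curvature become Zariski dense in each closed affine subvariety of half the dimension which meets the regular locus $U$ defined in **4** (Theorem 9).

The method is that of auxiliary sections from diophantine approximation. Its use to exclude tangencies is modelled on Yamanoi's work on holomorphic curves ([Ya]). The formal analysis in **7** is in the spirit of [Ar]. The connection on the determinant bundle, which we use in **10**, was used by Hu to study Simpson's leaves ([Hu]).

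Our bound on $p$ is not effective. For integral types the curve in Theorem 12 may be arbitrary; for the remaining types we do not know whether it needs to be general.

**2 Types and connections.** Write $\Omega=\Omega_X$, and fix a maximal torus and a set of simple roots. A *type* is a standard Levi subgroup $L$ together with a degree $d\in\pi_1(L)$ whose slope $\nu$ satisfies $\alpha(\nu)>0$ for the simple roots $\alpha$ outside $L$. The canonical reduction assigns a type to each $G$-bundle ([AB], [Be]). Call a type *admissible* if $\alpha(\nu)\le2g-2$ for all simple $\alpha$. Call it *integral* if it is the type of a bundle induced from the maximal torus. For $\mathrm{GL}_n$, a type is a polygon, and it is integral when its slopes are integers.

A connection on $E$ is *stable* (resp. *semi-stable*) if each horizontal reduction to a maximal parabolic $P$ has $\deg\mathfrak p(E_P)<0$ (resp. $\le0$). In characteristic zero, stable means irreducible. By Cartier descent, $V$ is (semi-)stable if and only if the canonical connection on $F^*V$ is. The following is Shepherd-Barron's argument.

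**Lemma.** *In zero or large characteristic, a bundle with a semi-stable connection has admissible type.*

PROOF. Let $\alpha$ be a simple root outside $L$. The canonical reduction induces a reduction to the maximal parabolic $P_\alpha$. It has positive degree, so it is not horizontal. Hence $(\mathfrak g/\mathfrak p_\alpha)\otimes\Omega$ has a non-zero section. The bundle $\mathfrak g/\mathfrak p_\alpha$ is filtered by semi-stable bundles ([RR], [IMP]) of slopes $\le-\alpha(\nu)$. ∎

It suffices to prove our theorems for simple adjoint groups. Indeed, for large $p$ there is an étale central isogeny from $G$ to a product of such groups and a torus. It identifies connections and preserves stability. Since $F$ is a universal homeomorphism, it also identifies the lifts of $V$ with those of $F^*V$. Finally, a torus bundle has a connection exactly when $p$ divides its degree, and it is then a Frobenius pull-back in finitely many ways.

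In all proofs, $G$ is therefore simple and adjoint. Put $N=(g-1)\dim G$.

**3 Passage to characteristic zero.** Curves of genus $g$, bundles of admissible type on them, and connections on these are parametrized by schemes of finite type over $\mathbb Z$. Stability and type are constructible conditions. So if one of our statements fails for infinitely many $p$, there are counterexamples on curves $X_p$ over $\overline{\mathbb F}_p$ for those $p$.

Choose a non-principal ultrafilter on such an infinite set of primes. "Almost all $p$" will refer to it. Identify the ultraproduct of the fields $\overline{\mathbb F}_p$ with $\mathbb C$. The $X_p$ define a complex curve $X$, and a sequence of bundles with stable connections on the $X_p$ defines one on $X$.

Conversely, an object $Y$ of finite type over $\mathbb C$ is defined over a finitely generated subring. It therefore has a reduction $Y_p$ for almost all $p$, and any property which spreads out holds for almost all $Y_p$. We keep such a sequence of curves fixed through **10**. Since $\pi_1(G)$ is finite, we may also fix the topological type of our bundles.

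**4 Moduli spaces.** We use the following facts over $\mathbb C$.

(a) The moduli space $M$ of $G$-connections on $X$ is an irreducible quasi-projective variety of dimension $2N$, and it is Stein by the Riemann-Hilbert correspondence ([Si1], [Li1]). The stable connections without non-trivial automorphisms form a smooth dense open set $U$, over which $M$ agrees with the moduli stack. The tangent spaces $H^1_{\rm dR}(X,\mathfrak g(E))$ of $U$ are symplectic. A power of $\det R\Gamma(X,\mathfrak g(E))^{-1}$ descends to an ample line bundle $\Theta$, which we replace by a higher power when convenient.

(b) The moduli space $\lambda:M_{\rm Hod}\to\mathbb A^1$ of semi-stable $\lambda$-connections has a $\mathbb G_m$-action. It is $M\times\mathbb G_m$ over $\lambda\ne0$, and its zero fiber is the Higgs moduli space $M_{\rm Dol}$. The Hitchin map $h:M_{\rm Dol}\to\mathcal A\simeq\mathbb A^N$ is proper. Its general fiber $A$ is a Lagrangian abelian variety ([Fa]). It lies in the locus $U_{\rm Hod}$ of stable objects without automorphisms, on which $\lambda$ is smooth and relatively symplectic. The stack
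$$\overline M=[(M_{\rm Hod}\smallsetminus h^{-1}(0))/\mathbb G_m]$$
is proper ([Si2, §11]). It contains $M$ as the complement of the divisor $\Delta=\{\lambda=0\}$.

(c) The stack of connections is the twisted cotangent stack of $\mathrm{Bun}_G$ attached to the determinant bundle ([Fa, IV], [BF]). Thus $\Theta$ carries a connection on this stack, which is trivial along any family $(E,\nabla_t)$ with $E$ fixed.

It follows from (c) that the Kodaira-Spencer class of $U_{\rm Hod}$ at $\lambda=0$ corresponds, under the symplectic form, to a non-zero multiple of $c_1(\Theta)$. Indeed, let $g_{jk}$ be transition functions for $\Theta$. Then (c) gives local 1-forms $\alpha_j$ on $U_{\rm Hod}$ which extend the Liouville form and satisfy $\alpha_j-\alpha_k=c\lambda\,d\log g_{jk}$ with $c\neq0$. The kernels of the $d\alpha_j$ give lifts of $\partial_\lambda$. These differ by the Hamiltonian fields of $\pm c\log g_{jk}$.

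Now let $\mathcal M_p$ be the projective moduli space ([GLSS]) of semi-stable bundles on the Frobenius twist $X'_p$ whose pull-backs have our topological type. For almost all $p$, it is the reduction of the corresponding complex moduli space, because the comparison map is finite and birational onto a normal variety.

Take a projective resolution $D$ of that complex moduli space. Let $K$ be its canonical bundle, and $H$ the pull-back of the determinant bundle, taken to the same power as $\Theta$. Since $H$ is big, $c_0H-K$ is effective for some $c_0$. The map $V\mapsto(F^*V,\nabla^{\rm can})$ gives morphisms
$$\Phi:D_p\to\mathcal M_p\to M_p$$
(see [HZ] for $M$ over a general base).

We have $\Phi^*\Theta=H^p$. Indeed, $F_*F^*\mathfrak g(V)=\mathfrak g(V)\otimes F_*\mathcal O$, where $\mathfrak g(V)$ has trivial determinant and $F_*\mathcal O$ has rank $p$. In particular, $\mathcal M_p\to M_p$ is finite.

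If the image of $\Phi$ meets $U_p$, then $\Phi$ is generically a Lagrangian immersion. Its differential is the inclusion $H^1(X'_p,\mathfrak g(V))\subset H^1_{\rm dR}$ given by the conjugate filtration. This subspace has dimension $N$, and it is isotropic because $H^2(X'_p,\mathcal O)=0$.

**5 Counting sections.** A *model* of a coherent sheaf $\mathcal F$ on $M$ is an equivariant coherent extension to $M_{\rm Hod}$ without $\lambda$-torsion. We write $\mathcal F_A$ for the restriction of a model to a general Hitchin fiber. Put $\tau=\Theta^N\cdot A$.

For an $N$-cycle $Z$ on $M$, let $\delta(Z)$ be the degree over $\mathcal A$ of its specialization to $M_{\rm Dol}$. If $\mathcal Q$ is a sheaf with support of dimension $\le N$, let $\delta(\mathcal Q)$ be the value of $\delta$ on its $N$-cycle. This is the length of $\mathcal Q_A$.

Specialization commutes with Chern classes ([Fu, §20.3]). So if $N$ sections of $\Theta$ generate an ideal $I$ with $\dim V(I)\le N$, then, counting components with their Samuel multiplicities,
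$$\delta(V(I))=\tau.\tag{1}$$

**5.1 Lemma.** *Let $\mathcal F\to\mathcal Q$ be a surjection of coherent sheaves on $M$, with $\dim\operatorname{Supp}\mathcal Q\le N$. If $h^0(\mathcal F_A)-h^1(\mathcal F_A)>\delta(\mathcal Q)$ for some model, then the kernel has a non-zero global section.*

PROOF. Give $\mathcal Q$ the quotient model and work on $\overline M$. Let $P(m)$ be the dimension of the space of polynomials on $\mathcal A$ of weight $\le m$. It grows like $m^N$. Apply Serre vanishing to the higher direct images under $\Delta\to[(\mathcal A\smallsetminus0)/\mathbb G_m]$. This gives
$$\sum_{j=1}^m h^i\big(\mathcal F(j\Delta)|_\Delta\big)=h^i(\mathcal F_A)P(m)+O(m^{N-1}),$$
and likewise for $\mathcal Q$. The long exact sequences for restriction to $\Delta$ then give
$$h^0(\mathcal F(m\Delta))\ge\big(h^0(\mathcal F_A)-h^1(\mathcal F_A)\big)P(m)-O(m^{N-1}),$$
$$h^0(\mathcal Q(m\Delta))\le\delta(\mathcal Q)P(m)+O(m^{N-1}).\tag{2}$$
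For large $m$, some non-zero section of $\mathcal F(m\Delta)$ maps to zero. It is non-zero on $M$, as the model has no $\lambda$-torsion. ∎

**5.2 Lemma.** *If $\Lambda\subset M$ is a closed subvariety of dimension $N$ with quasi-affine normalization, then $\delta(\Lambda)>0$.*

PROOF. Apply (2) to the structure sheaf of the normalized closure of $\Lambda$ in $\overline M$. Monomials in $N$ algebraically independent functions show that the left side grows at least like $m^N$. ∎

For torsion-free $\mathcal F$, put $\deg\mathcal F=c_1(\mathcal F_A)\cdot\Theta^{N-1}$. This depends only on $\det\mathcal F|_U$. On a smooth projective compactification of $U$, it defines a homomorphism $\operatorname{Pic}\to\mathbb Z$ which is non-negative on effective divisors, that is, a movable curve class. Hence Harder-Narasimhan filtrations exist for this degree, and tensor products of semi-stable sheaves are semi-stable modulo torsion ([GKP]).

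**6 Monodromy.** Let $\Gamma\subset\mathrm{Sp}(H^1(A,\mathbb C))$ be the monodromy group of the Hitchin map.

**Proposition.** *$\Gamma$ is Zariski dense in the symplectic group.*

PROOF. If $G=\mathrm{PGL}_2$ and $g=2$, then $A$ is isogenous to the Jacobian of $y^2=f(x)q(x)$, with $f$ a fixed sextic and $q$ a variable quadratic. Moving one branch point already gives dense monodromy ([KS, 10.1.16]). We exclude this case from now on.

We first show that $\Gamma$ is generated by transvections. We have $H^1(A,\mathbb C)=H^1(X,j_*\mathfrak t)$, where $\mathfrak t$ is the reflection local system of the cameral cover on the complement of its branch points ([Fa]). Let $\ell$ be the rank of $G$ and $n$ its Coxeter number, and write $\mathcal A=\mathcal A'\times H^0(\Omega^n)$.

The discriminant of the Weyl group is a monic polynomial in the invariant of degree $n$. So $a'\in\mathcal A'$ defines a curve $\Sigma$ in the total space of $\Omega^n$. The branch divisor of $(a',a_n)$ is the intersection of $\Sigma$ with the section $a_n$. This is a hyperplane section, since $\Omega^n$ is very ample.

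By finiteness of the Lyashko-Looijenga map ([Bs, §5]), the lower invariants for which the polynomial has a double root (resp. a triple root) form a set of codimension at least 1 (resp. 2). Hence $\Sigma$ is reduced for $a'$ outside codimension 2, and has at worst double points for general $a'$. At a general point of any divisor of singular cameral covers, the hyperplane is therefore simply tangent to $\Sigma$ at one point, or is a general hyperplane through a double point. In both cases exactly two branch points collide.

The local monodromy $\gamma$ is then supported in a disc $B\subset X$ containing these two points. So $\gamma-1$ factors through $H^1(B,j_*\mathfrak t)$. This space has dimension $\le1$, because $\chi(B,j_*\mathfrak t)=\ell-2$ and $h^0\le\ell-1$. Thus $\gamma$ is trivial or a transvection. These elements generate $\Gamma$.

Next, $H^2(A,\mathbb C)^\Gamma$ is one-dimensional. By the invariant cycle theorem, it comes from the zero fiber of $U_{\rm Hod}$. Outside codimension 2, this fiber is the cotangent bundle of the locus of stable bundles without automorphisms, and that locus agrees with its component of $\mathrm{Bun}_G$ outside codimension 2 ([Fa, II.6]). The latter has second Betti number 1 ([AB]).

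By Deligne's semi-simplicity theorem, $H^1(A,\mathbb C)=V'\oplus V''$ with $V'$ irreducible and non-trivial. Each vanishing cycle lies in one summand and is orthogonal to the other, and $V'$ is spanned by those it contains. So $V'\perp V''$, and the previous paragraph forces $V''=0$. An irreducible group generated by symplectic transvections is Zariski dense in $\mathrm{Sp}$ ([De, 5.11]). ∎

**7 Lagrangian planes.** Let $\mathcal R=\bigoplus_b\mathcal R_b$ be the quotient of $\operatorname{Sym}\Omega_M^N$ by the ideal of sections which vanish on all Lagrangian tangent planes at points of $U$. It is torsion-free. Over $U$, its fibers are the coordinate rings of Lagrangian Grassmannians. So $\mathcal R_b|_U$ is associated with an irreducible representation $V_b$ of $\mathrm{Sp}_{2N}$.

The relative cotangent bundle of $U_{\rm Hod}$ gives a model of $\mathcal R_b$. On $A$, that bundle is an extension of two trivial bundles. Hence $(\mathcal R_b)_A$ is an iterated extension of copies of $\mathcal O_A$.

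**Proposition.** *$\mathcal R_b$ is stable of degree $0$.*

PROOF. The degree is zero by the last remark. Let $\mathcal I\subset\mathcal R_b$ be saturated, of rank $r>0$ and degree $\ge0$. Extend it to a saturated subsheaf on $U_{\rm Hod}$, with determinant $\mathcal N$. The map $\mathcal N_A\to\bigwedge^r(\mathcal R_b)_A$ is non-zero, so $\mathcal N_A$ is trivial.

Let $B\subset\mathcal A$ be a small ball of general points. Let $\mathfrak X$ be the $\lambda$-adic completion of $U_{\rm Hod}^{\rm an}$ along $h^{-1}(B)$. The first-order deformation defines a Bockstein derivation $\beta$ of $H^*(h^{-1}B,\mathcal O)$.

By **4**, for $f\in\mathcal O(B)$, the class $\beta(f)$ is, up to a constant, the contraction of $c_1(\Theta)$ with the Hamiltonian field of $f$. Since $\Theta$ is ample on the fibers, $df\mapsto\beta(f)$ is an isomorphism $\Omega_B^1\to R^1h_*\mathcal O$. Thus $(H^*(h^{-1}B,\mathcal O),\beta)$ is the holomorphic de Rham complex of $B$. This has two consequences.

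(i) We have $H^0(\mathfrak X,\mathcal O)=\mathbb C[[\lambda]]$, and $H^0(\mathfrak X,\mathcal N^{-1})$ has rank $\le1$ over this ring. Indeed, $\mathcal N$ is trivial on $h^{-1}B$, and the reduction $f$ of a section satisfies $df+f\eta=0$ for a fixed 1-form $\eta$.

(ii) We have $\lambda H^1(\mathfrak X,\mathcal O)=0$. Indeed, the reduction of a class is $\beta$-closed, hence $\beta$-exact. So the class is the sum of one killed by $\lambda$ and one divisible by $\lambda$. Now iterate, using that the Čech complex is $\lambda$-adically complete.

By (ii), each $c\in H^1(A,\mathbb C)$ gives a multivalued function $x_c$ on $\mathfrak X$ with periods $\lambda c$. By (i), it is unique up to a constant. Its reduction is a function $f_c$ on $B$, and $df_c$ is, up to sign, the image of $c$ in $R^1h_*\mathcal O$.

The Poisson bracket $\{x_c,x_{c'}\}$ is single-valued, so it lies in $\mathbb C[[\lambda]]$. This pairing is canonical, hence $\Gamma$-invariant. By Proposition 6, it is a scalar multiple of the polarization form.

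We claim that the scalar is non-zero. Take $a\in B$, and let $c\ne0$ be the class of a holomorphic 1-form on $A_a=h^{-1}(a)$. Then $df_c(a)=0$. Locally choose lifts $\tilde h_i$ of the Hitchin coordinates and write $x_c=f_c(\tilde h)+\lambda u$. Since $df_c(a)=0$, the function $u|_{A_a}$ does not depend on the lifts. It has periods $c$, so it is not constant.

Each $\{\tilde h_i,x_{c'}\}$ is divisible by $\lambda$. Hence, along $A_a$, the coefficient of $\lambda$ in $\{x_c,x_{c'}\}$ is $\{u,f_{c'}\}$. The Hamiltonian fields of the $f_{c'}$ span the tangent bundle of $A_a$. So this coefficient is non-zero for some $c'$, which proves the claim.

Consequently, after inverting $\lambda$, the forms $dx_c$ identify the relative cotangent bundle of $\mathfrak X$ with $H^1(A,\mathbb C)\otimes\mathcal O$. The identification respects the symplectic forms up to a scalar, so it identifies $\mathcal R_b$ with $V_b\otimes\mathcal O$.

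By (i), the Plücker coordinates of $\mathcal I$ are proportional over $\mathbb C((\lambda))$. So $\mathcal I$ comes from a subspace of $V_b\otimes\mathbb C((\lambda))$. This subspace is locally constant as $B$ moves, hence $\Gamma$-invariant. By Proposition 6 it is everything. ∎

**8 The dormant locus.** A connection is *dormant* if its $p$-curvature vanishes. We show that the dormant loci $\Phi(D_p)$, and even their tangent planes, satisfy no algebraic relation independent of $p$.

**8.1 Lemma.** *If $Y\subsetneq M$ is closed, then $\Phi(D_p)\not\subset Y_p$ for almost all $p$.*

PROOF. $Y$ is Stein of dimension $<2N$, so $H^{2N}(Y,\mathbb Z/2)=0$ ([Ha]). By generic base change, the same holds in étale cohomology for almost all $Y_p$. Then $H^{2N}(Y_p,\mathbb Z_2)=0$. But $c_1(\Theta)^N$ pulls back to $p^NH^N\ne0$ on $D_p$. ∎

In particular, $\Phi$ is generically a Lagrangian immersion for almost all $p$. So pull-back of $N$-forms gives non-zero maps $\Phi^*\mathcal R_b\to K^b$. We denote $\Theta$, and ideals on $M$, by the same letters after pulling them back to $D_p$.

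**8.2 Lemma.** *Let $I\neq0$ be generated by $N$ sections $s_1,\dots,s_N$ of $\Theta$, and fix $b\ge0$, $e\ge1$. For almost all $p$,*
$$H^0(D_p,K^b\otimes\Theta^{e-1}\otimes I^e)=0.$$

PROOF. Through a general point of $D_p$ passes a complete curve $C$ along which $(s_1:\dots:s_N)$ is constant. On its normalization, $I$ generates a line bundle isomorphic to $\Theta^{-1}$. So a section as in the statement restricts to a section of a line bundle of degree
$$bK\cdot C-\Theta\cdot C\le(bc_0-p)\,H\cdot C.$$
This is negative when $p>bc_0$. ∎

**8.3 Proposition.** *A non-zero rational section of $\mathcal R_b$ has non-zero image in $K^b$ for almost all $p$.*

PROOF. By Lemma 8.1, the sections whose images vanish for almost all $p$ define a saturated subsheaf $\mathcal I_b\subsetneq\mathcal R_b$. Put $\mathcal S_b=\mathcal R_b/\mathcal I_b$. The algebra $\bigoplus\mathcal S_b$ has no zero divisors.

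Suppose $\mathcal I_b\ne0$. By Proposition 7, $\mathcal S_b$ has positive degree. So it contains a semi-stable subsheaf of some slope $\mu>0$. The $n$-th tensor power of this subsheaf has a non-zero image $\mathcal F\subset\mathcal S_{nb}$, of slope $\ge n\mu$. Take $n$ so large that $\mu(\mathcal F)>(N+1)\tau/2$.

Let $I$ be generated by $N$ general sections of $\Theta$, assumed very ample. At the generic points of $V(I)$, the variety $M$ is smooth and $\mathcal F$ is locally free, say of rank $r$. By (1),
$$\delta(\mathcal F/I^e\mathcal F)=r\tau\binom{e+N-1}{N}=r\tau\frac{e^N}{N!}+r\tau\,\frac{N-1}{2}\,\frac{e^{N-1}}{(N-1)!}+O(e^{N-2}).$$
For large $e$, the sheaf $\mathcal F_A\otimes\Theta^{e-1}$ has no higher cohomology, and Riemann-Roch on $A$ gives
$$h^0(\mathcal F_A\otimes\Theta^{e-1})=r\tau\frac{e^N}{N!}+r\big(\mu(\mathcal F)-\tau\big)\frac{e^{N-1}}{(N-1)!}+O(e^{N-2}).$$
The second number is eventually the larger. By Lemma 5.1, $I^e\mathcal F\otimes\Theta^{e-1}$ has a non-zero section. By the definition of $\mathcal S_{nb}$, its image on $D_p$ is non-zero for almost all $p$. This contradicts Lemma 8.2. ∎

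**9 Transversal intersections.** We need a fact valid in every characteristic. If $s_1,\dots,s_N$ lie in the maximal ideal $\mathfrak m$ of $k[[z_1,\dots,z_N]]$, then
$$\mathfrak m\cdot\det(\partial s_i/\partial z_j)\subset(s_1,\dots,s_N).\tag{3}$$
For a system of parameters, this says that the Jacobian lies in the socle of the quotient ([SS]). In general, perturb the $s_i$ to a system of parameters by terms of arbitrarily high order, and apply Krull's intersection theorem.

**Theorem.** *Let $G$ be simple and adjoint. Let $\Lambda\subset M$ be an irreducible closed subvariety of dimension $N$ which meets $U$. Assume $\delta(\Lambda)>0$, as holds if $\Lambda$ is affine. Let $Y\subsetneq\Lambda$ be closed. Then, for almost all $p$, the scheme $\Phi^{-1}(\Lambda_p\smallsetminus Y_p)$ has a reduced isolated point.*

PROOF. We may assume that $I_\Lambda\otimes\Theta$ is globally generated. Take $N$ general sections $s_1,\dots,s_N$ of it, generating an ideal $I$. Then $\dim V(I)=N$, and $I=I_\Lambda$ at the generic point $\eta$ of $\Lambda$. We construct two auxiliary sections over $\mathbb C$.

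First, put $I'=\bigcup_t(I^e:I_\Lambda^t)$. By (1),
$$\delta(\mathcal O/I')=\big(\tau-\delta(\Lambda)\big)e^N/N!+O(e^{N-1}).$$
For large $e$, this is less than $h^0(A,\Theta^{e-2})=\tau(e-2)^N/N!$. By Lemma 5.1, we can fix $e$, $t$ and
$$0\ne u\in H^0(M,\Theta^{e-2})\quad\text{with}\quad uI_\Lambda^t\subset I^e\otimes\Theta^{e-2}.$$

Second, trivialize $\Theta$ locally and put $\sigma=ds_1\wedge\dots\wedge ds_N\in\mathcal R_1$. Modulo $I$, this is well defined up to a unit. Let $\mathcal J\subset\mathcal R$ be the homogeneous ideal generated by $I_\Lambda$ and $I_Y\sigma$.

Every $N$-dimensional subspace of a $2N$-dimensional symplectic space has a Lagrangian complement. So $\sigma$ is non-zero in the domain $\mathcal R\otimes\mathbb C(\eta)$.

Let $r$ be the dimension of the Lagrangian Grassmannian. The sheaf $(\mathcal R/\mathcal J^{2t})_b$ is supported on $\Lambda$. Its length at $\eta$ is $O(b^{r-1})$, because $(\mathcal R/\mathcal J^{2t})_\eta$ has a finite filtration by finitely generated graded modules over $(\mathcal R\otimes\mathbb C(\eta))/(\sigma)$. On the other hand, $(\mathcal R_b)_A\otimes\Theta$ has no $H^1$, and its $h^0$ equals $\operatorname{rk}(\mathcal R_b)\,\tau/N!$, which grows like $b^r$. By Lemma 5.1, we can fix $b$ and
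$$0\ne w\in H^0\big(M,(\mathcal J^{2t})_b\otimes\Theta\big).$$

Suppose the conclusion fails for almost all $p$. We claim that $\mathcal J^2$ then maps into $I_\Lambda\cdot\bigoplus_j K^j$ on $D_p$. It suffices to check this at a closed point $y$ lying over $\Lambda_p$.

If $\sigma$ vanishes at $y$, then $\sigma^2\in I$ there, by (3). Otherwise $I$, and hence $I_\Lambda$, generates the maximal ideal at $y$. So $y$ is a reduced isolated point of $\Phi^{-1}(\Lambda_p)$. By our assumption it lies over $Y_p$, and therefore $I_Y\subset I_\Lambda$ at $y$. This proves the claim.

Thus the image of $w$ lies in $K^b\otimes\Theta\otimes I_\Lambda^t$. Hence $uw$ gives a section of $K^b\otimes\Theta^{e-1}\otimes I^e$. It is non-zero for almost all $p$ by Proposition 8.3. This contradicts Lemma 8.2. ∎

**Remark.** The theorem fails for $G=\mathbb G_m$. If the curves $X_p$ have $p$-rank zero, the affine space of connections on $\mathcal O$ contains only one dormant point. The step which breaks down is Proposition 6.

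**10 Frobenius descent.** We apply Theorem 9 to the connections on a fixed bundle.

**10.1 Lemma.** *Let $E$ be a bundle on the complex curve $X$ which has an irreducible connection. Let $\Lambda\subset M$ be the closure of the set of such connections on $E$. Then $\Lambda$ is irreducible of dimension $N$ and meets $U$, and $\Theta$ is torsion on its normalization.*

PROOF. The irreducible connections on $E$ form an open subset $C$ of an affine space under $H^0(\mathfrak g(E)\otimes\Omega)$. The fibers of $C\to M$ are the orbits of $\operatorname{Aut}E$, and the stabilizers are finite. By Riemann-Roch, $\dim\Lambda=N$.

The tangent space of $[C/\operatorname{Aut}E]$ is the Lagrangian subspace of $H^1_{\rm dR}(\mathfrak g(E))$ given by the Hodge filtration. The stabilizer of a general point acts trivially on it. Being finite and symplectic, it then acts trivially on all of $H^1_{\rm dR}$.

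Since $G$ is adjoint, a non-trivial element of the stabilizer would have an eigenbundle in $\mathfrak g(E)$ with eigenvalue $\ne1$. This flat bundle has non-zero $H^1_{\rm dR}$, as $g\ge2$. So the general stabilizer is trivial, and $\Lambda$ meets $U$.

By **4**(c), the trivial connection on $C\times\Theta_E$ descends to $[C/\operatorname{Aut}E]$. So $\operatorname{Aut}E$ acts on the line $\Theta_E$ through a finite group, and a power of $\Theta$ has a non-zero horizontal rational section on $\Lambda$.

Take a prime divisor of the normalization, and a general curve germ transversal to it. After a finite base change, the germ lifts to the stack of connections. There our section is horizontal for a connection without poles. In characteristic zero, it therefore has neither a zero nor a pole. ∎

**10.2 Theorem.** *For every split connected reductive $G$ and every $g\ge2$, there is a $p_0$ with the following property. Let $X$ be any curve of genus $g$ in characteristic $p\ge p_0$, and $E$ a $G$-bundle on $X$. Then $E\simeq F^*V$ for some stable $V$ if and only if $E$ has a stable connection. There are only finitely many such $V$.*

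PROOF. The condition is necessary by Cartier descent. Suppose the rest fails for infinitely many $p$. By **3**, the counterexamples $E_p$ are the reductions of a bundle $E$ with an irreducible connection. Let $C$ and $\Lambda$ be as in Lemma 10.1.

On the normalization of $\Lambda$, the bundle $\Theta$ is both ample and torsion. So the normalization is quasi-affine, and $\delta(\Lambda)>0$ by Lemma 5.2.

Choose $Y\subsetneq\Lambda$ closed, with $\Lambda\smallsetminus Y$ contained in $U$ and in the image of $C$. By Theorem 9, for almost all $p$ there is a semi-stable $V$ whose pull-back lies in $\Lambda_p\smallsetminus Y_p$. Points of $U_p$ are isomorphism classes of stable connections. Hence $F^*V\simeq E_p$ and $V$ is stable.

Every such $V$ lies in the inverse image of $\Lambda_p$ in $\mathcal M_p$. This inverse image is complete and maps finitely to $\Lambda_p$. As $\Lambda_p$ has a finite quasi-affine cover, the inverse image is finite. So $E_p$ is not a counterexample. ∎

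**10.3 Corollary.** *Let $G$ be semi-simple and $p$ large. If $E$ has a stable connection, then there are stable bundles $V_1,V_2,\dots$ with $E\simeq F^*V_1$ and $V_n\simeq F^*V_{n+1}$.*

PROOF. For large $p$, a stable $V$ has $H^1(\mathfrak g(V)\otimes\Omega)=H^0(\mathfrak g(V))^*=0$. So it has a connection, which is necessarily stable. Apply the theorem repeatedly. ∎

**11 Connections of a given type.** In this section we work over $\mathbb C$. Fix an admissible type, of slope $\nu$.

Inside its Levi subgroup, choose a minimal standard Levi $L$ to which the degree lifts as some $d\in\pi_1(L)$ of the same slope $\nu$. By minimality, every semi-stable $L$-bundle of degree $d$ is stable. Let $P$ be the standard parabolic with Levi $L$, and $\mathfrak u$ the nilradical of $\mathfrak p$. Any $P$-bundle lifting such an $L$-bundle induces a $G$-bundle of the given type.

Let $\mathfrak z$ be the center of $\mathfrak l$, and $\mathfrak g_\beta$ its weight spaces in $\mathfrak g$. We use the same letters for the associated vector bundles. The set $J$ of simple roots outside $L$ is a basis of the characters of the center of $L$. Let $\rho$ be the central cocharacter of $L$ with $\alpha(\rho)=1$ for all $\alpha\in J$. Write $(\ ,\ )$ for the Killing form.

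**11.1 Lemma.** *Suppose that $X$ is general, or that the type is integral. Then there is a stable $L$-bundle $E_L$ of degree $d$ such that*

(i) *$H^0(\mathfrak g_{-\alpha}\otimes\Omega)\ne0$ for $\alpha\in J$;*

(ii) *$\mathfrak l\otimes\Omega$ is generically generated by its sections;*

(iii) *$H^0(\mathfrak g_{-\beta})=0$ for all positive weights $\beta$.*

PROOF. It is enough to arrange (i) and (ii). Indeed, (iii) follows from semi-stability unless $\beta(\nu)=0$. For those $\beta$, twist by general line bundles of degree zero in the directions $\alpha\in J$ with $\alpha(\nu)=0$. For these $\alpha$, (i) holds by Riemann-Roch.

Write $E_L=E'\otimes\Omega^\rho$. Then (i) asks for non-zero sections of the bundles $\mathfrak g_{-\alpha}(E')$, whose slopes $2g-2-\alpha(\nu)$ are non-negative. If the type is integral, take $L$ to be the torus and choose these line bundles effective. Then (ii) is clear.

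In general, start with a stable $E'$ of the required degree on an elliptic curve $C$. A semi-stable bundle of positive slope on $C$ has a non-zero section. One of slope zero has a non-zero section after a twist of degree zero. So, after a central twist of $E'$, there is a section $s$ of $\mathfrak g_{-1}=\bigoplus_{\alpha\in J}\mathfrak g_{-\alpha}$ with all components non-zero.

The group $L$ has finitely many orbits on $\mathfrak g_{-1}$ ([Vi]), so $s$ lies generically in one orbit $O$. Let $\tilde O$ be an equivariant resolution of its closure. Then $s$ lifts to a map $C\to[\tilde O/L]$.

Attach a smooth curve $C'$ of genus $g-1$ at a general point of $C$, and extend the map to be constant on $C'$. The obstructions to deforming this map together with the nodal curve lie in $H^1$ of the cokernel of $\mathfrak l\to T\tilde O$. That cokernel has finite support. So $(E',s)$ extends over a versal deformation of the curve.

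The adjoint bundle is semi-stable of degree zero on both components. Hence it is semi-stable on nearby smooth curves, and $E'$ is stable there.

On the nodal curve we have $H^0(\mathfrak l)=\mathfrak z$. So all sections of $\mathfrak l$ twisted by the dualizing sheaf extend to nearby curves. Those in $\mathfrak l\otimes H^0(C',\Omega_{C'})$ generate at a general point of $C'$. This gives (ii). ∎

Fix such an $E_L$.

**11.2 Lemma.** *A general $\theta\in H^0(\mathfrak l\otimes\Omega)$ lies in no proper parabolic subalgebra of $\mathfrak l$ defined over $\mathbb C(X)$.*

PROOF. We may replace $\mathfrak l$ by a simple factor, with Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Put $S=H^0(\mathfrak l\otimes\Omega)$. By (ii), the cameral cover of $S\times X$ is irreducible. So the monodromy group of the cameral cover of a general $\theta$ is normal in $W$. If the lemma fails, this group fixes a non-zero vector of $\mathfrak t$, and hence is trivial.

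The cover is then birationally pulled back from $S$. Evaluation at a general point $x_0$ identifies it with the normal cone $S'=S\times_{\mathfrak t/W}\mathfrak t$. The eigenvalues of $\theta$ give a $W$-equivariant map $S'\to\mathfrak t\otimes H^0(\Omega)$. It is regular by integrality, and homogeneous of degree one.

The functions of degree one on $S'$ form the space $S^*\oplus\mathfrak t^*$. So, by Schur's lemma, there is a fixed 1-form $\omega\ne0$ such that the eigenvalues of every $\theta\in S$ are $\omega$ times those of $\theta(x_0)$.

Filter $S$ by imposing vanishing at the $2g-2$ zeros of $\omega$ one at a time, with multiplicity. At each step, the leading coefficients form a linear space of nilpotent elements. Such a space has dimension at most $(\dim\mathfrak l-\dim\mathfrak t)/2$ ([MR]). The last term of the filtration is $H^0(\mathfrak l)=0$. Thus $\dim S<(g-1)\dim\mathfrak l$, contrary to Riemann-Roch. ∎

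**11.3 Lemma.** *For $\alpha\in J$, there are $s_\alpha\in H^0(\mathfrak g_{-\alpha}\otimes\Omega)$ and $b_\alpha\in H^0(\mathfrak g_\alpha\otimes\Omega)$ with $(s_\alpha,b_\alpha)\ne0$.*

PROOF. Suppose not. Let $B\subset\mathfrak g_\alpha$ be the sub-bundle such that $B\otimes\Omega$ is generically spanned by $H^0(\mathfrak g_\alpha\otimes\Omega)$. Put $Q=\mathfrak g_\alpha/B$. Then all sections of $\mathfrak g_{-\alpha}\otimes\Omega$ lie in $Q^*\otimes\Omega$, so $Q\ne0$ by (i).

The connecting maps $H^0(Q\otimes\Omega)\to H^1(B\otimes\Omega)$ and $H^0(B^*\otimes\Omega)\to H^1(Q^*\otimes\Omega)$ are injective. By Serre duality,
$$h^0(Q\otimes\Omega)\le h^0(B^*)\le h^0(B^*\otimes\Omega)\le h^0(Q).$$
But $\deg Q\ge0$, so $h^0(Q\otimes\Omega)>0$. As $h^0(\Omega)\ge2$, this gives $h^0(Q\otimes\Omega)>h^0(Q)$, a contradiction. ∎

**11.4 Proposition.** *If $X$ is general, or the type is integral, then some bundle of the given type has an irreducible connection.*

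PROOF. Put $s=\sum s_\alpha$ and $b=\sum b_\alpha$. We first find a stable Higgs field on the $G$-bundle induced from $E_L$.

For general $\theta_0\in H^0(\mathfrak l\otimes\Omega)$, the rational 1-forms
$$\eta_\alpha=\big(s_\alpha,(\operatorname{ad}\theta_0)^{-1}b_\alpha\big),\qquad\alpha\in J,$$
are linearly independent modulo $H^0(\Omega)$. Indeed, the condition is open. It holds for general $\theta_0\in\mathfrak z\otimes H^0(\Omega)$, since the forms $\eta_\alpha=(s_\alpha,b_\alpha)/\alpha(\theta_0)$ then have non-empty disjoint sets of poles.

Fix a general $\theta_0$. By (ii), it is regular semi-simple in $\mathfrak g$ over $\mathbb C(X)$. Let $\mathfrak t_0\subset\mathfrak l$ be its centralizer. We claim that $\theta_\epsilon=\theta_0+\epsilon(s+b)$ is stable for general $\epsilon$.

If not, $\theta_\epsilon$ preserves a proper parabolic reduction $\mathfrak q$ over a finite extension of $\mathbb C((\epsilon))$. Its trace on the nilradical of $\mathfrak q$ is a holomorphic 1-form with coefficients in that field.

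Over $\mathbb C(X)[[\epsilon]]$, conjugate $\theta_\epsilon$ to an element $\theta'\in\mathfrak t_0[[\epsilon]]$ by a transformation congruent to $1$. The conjugate of $\mathfrak q$ contains $\mathfrak t_0$, so it is defined over $\mathbb C(X)$. By Lemma 11.2, it contains $\mathfrak l$. Hence the trace equals $(\zeta,\theta')$ for some $0\ne\zeta\in\mathfrak z$.

Put $y=(\operatorname{ad}\theta_0)^{-1}(s+b)$. The coefficient of $\epsilon^2$ in $(\zeta,\theta')$ is
$$\tfrac12(\zeta,[y,s+b])=\sum_{\alpha\in J}\alpha(\zeta)\,\eta_\alpha.$$
This is not holomorphic, which proves the claim. After rescaling $s$ and $b$, we may assume that $s+\theta_0+b$ is stable.

Next choose classes $e_\alpha\in H^1(\mathfrak g_\alpha)$, and a $P$-bundle lifting $E_L$ with these first extension classes. Let $E$ be the induced $G$-bundle. We look for a connection $\nabla$ on $E$ with second fundamental form $s$.

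The obstruction lies in $H^1(\mathfrak p\otimes\Omega)$. By (iii), $H^1(\mathfrak u\otimes\Omega)=0$, so this space is $H^1(\mathfrak l\otimes\Omega)=\mathfrak z^*$. The obstruction is the Atiyah class of $E_L$ plus $\pm\sum\langle e_\alpha,s_\alpha\rangle\alpha$. By Serre duality, we can choose the $e_\alpha$ to make it vanish.

The same vanishing lets us lift $\theta_0$ to $\tilde\theta_0\in H^0(\mathfrak p\otimes\Omega)$, and $b$ to $\tilde b\in H^0(\mathfrak u\otimes\Omega)$. Put
$$\nabla_t=\nabla+t^{-1}\tilde\theta_0+t^{-2}\tilde b.$$
Conjugating $(E,t\nabla_t)$ by $\rho(t)$ gives a family of $t$-connections whose limit at $t=0$ is the Higgs bundle $(E_L,s+\theta_0+b)$. Stability is open, so $\nabla_t$ is irreducible for general $t$. ∎

**12 The non-empty strata.** We return to an arbitrary split connected reductive $G$. The degree of a Frobenius pull-back lies in $p\,\pi_1(G)$, so we consider only types whose total degree does.

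**Theorem.** *There is a $p_1$, depending only on $G$ and $g$, with the following property. Let $X$ be a general curve of genus $g$ in characteristic $p\ge p_1$. For a type of slope $\nu$ and total degree in $p\,\pi_1(G)$, the following are equivalent.*

(a) *It is the type of $F^*V$ for a semi-stable $V$.*

(b) *It is the type of $F^*V$ for a stable $V$.*

(c) *$\alpha(\nu)\le2g-2$ for every simple root $\alpha$.*

*For integral types, the equivalence holds on every curve.*

PROOF. Clearly (b) implies (a), and (a) implies (c) by Lemma 2. For the converse, reduce to a simple adjoint group as in **2**. There are then finitely many admissible types.

For each of them, the curves carrying a stable connection on a bundle of that type form a constructible set in the moduli of curves over $\mathbb Z$. By Proposition 11.4, this set contains the generic point, and it contains the whole generic fiber if the type is integral. So for large $p$ it contains a dense open set of curves in characteristic $p$, and all of them in the integral case. Now apply Theorem 10.2. ∎

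**Remark.** Let $G$ be semi-simple, $p$ large, and $X$ arbitrary. Each bundle with a stable connection carries an $N$-dimensional family of them up to isomorphism, and has a finite non-empty set of stable descents. So the stable part of each Frobenius stratum has dimension exactly $N$ less than the locus of stable connections on bundles of that type.

**13 Example.** Take $G=\mathrm{GL}_n$, $p$ large, and $X$ general. A concave lattice polygon from $(0,0)$ to $(n,pd)$ is the Harder-Narasimhan polygon of $F^*V$, for some stable $V$ of degree $d$, exactly when its consecutive slopes differ by at most $2g-2$.

Take $n=2$ and any $X$. Let $0\to\xi\to E\to\xi^{-1}\to0$ be non-split, with $0<\deg\xi\le g-1$. Then $E$ is indecomposable of degree zero, so it has a connection by Weil's criterion. For large $p$, a horizontal line sub-bundle of non-negative degree would have degree zero, and would make $E$ semi-stable. So the connection is stable, and every such $E$ is the Frobenius pull-back of a stable bundle.

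For $p=2$ this is false when $g\ge3$. By [YX, §§5, 10], if $E$ is the pull-back of a stable bundle then $\Omega\otimes\xi^{-2}\simeq\mathcal O(2Z)$ for an effective divisor $Z$. This fails when $\Omega\otimes\xi^{-2}\simeq\mathcal O(x+y)$ for general points $x,y$.
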